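# Long-Range Order Induced by Weakly Coupled Moments in a Model for Heavy Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that inhomogeneous Kondo couplings can order the one-dimensional XY Kondo necklace, although earlier renormalization-group studies found only non-magnetic phases in this model. We consider small couplings whose values extend down to zero, with every energy scale represented in all sufficiently long intervals. The stronger couplings are periodic, and the weaker ones are otherwise arbitrary and may be random. The chain then has a ground state with true antiferromagnetic long-range order and broken U(1) symmetry. The weakened sites may be arbitrarily dilute. The proof releases the local moments from a pinning field one energy scale at a time and bounds the loss of magnetization at each step.

---

In heavy-fermion materials the screening of local moments competes with their tendency to order. The balance is usually tuned by chemical substitution, which leaves a broad distribution of local Kondo scales [1]. A basic question is whether this distribution only modifies the quantum critical point, or whether it can create a phase that the clean system lacks. One dimension is a severe test, since quantum fluctuations there normally restore a continuous symmetry.

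Doniach's Kondo necklace [2] is the simplest microscopic model of this competition. Most numerical studies of the uniform XY chain find a spin gap at every coupling [3], although the weak-coupling limit has been debated [4]. Rappoport, Saguia, Boechat and Continentino [5] introduced random couplings and found, by a real-space renormalization group, that every flow of the XY model ends in a non-magnetic phase. A strong-disorder treatment later gave random-singlet, random Kondo and Griffiths phases, again without magnetic order [6]. Here we prove that a magnetic phase exists. The Hamiltonian is

$$H=W\sum_i(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1})+\sum_iJ_i\,\vec S_i\cdot\vec\sigma_i ,\tag{1}$$

where $\vec\sigma_i$ and $\vec S_i$ are Pauli matrices for the conduction spins and the local moments, and $J_i>0$.

Reference [5] also treats an Ising version, without the $\sigma^y\sigma^y$ term, and finds disorder irrelevant there. That version is elementary, and we claim no novelty for it (compare Ref. [6]). Each $\sigma^x_iS^x_i$ is conserved and equals $-1$ in the ground state. In this sector the model is an Ising chain with bonds $W_i$ and transverse fields $2J_i$. Its critical point is therefore at $\overline{\ln 2J}=\overline{\ln W}$, and disorder is relevant [7]. The XY model has no such reduction.

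Set $W=1$, $J_i=J\xi_i$ with $0<\xi_i\le1$, and $\Lambda=\ln(1/J)$. We say that site $i$ lies in *shell* $k$ if $e^{-k-1}<\xi_i\le e^{-k}$. We impose two conditions.

(I) For every $k\ge0$, every interval of $(k+2)^b$ sites meets shell $k$.

(II) The sequence obtained by setting to zero all $\xi_i<\exp(-\Lambda^q)$ has a period $P\le J^{-1/200}$.

**Theorem.** *For every integer $b\ge2$ there are $q,J_*,c_0>0$ with the following property. If $J<J_*$ and (I) and (II) hold, the infinite chain (1) has a ground state in which, for all $i\neq j$,*

$$(-1)^i\langle\sigma^x_i\rangle\ge\mu,\qquad(-1)^{i+1}\langle S^x_i\rangle\ge1-J^{1/40},\qquad(-1)^{i-j}\langle\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j\rangle\ge\mu^2,\tag{2}$$

*where $\mu=c_0J^{1/3}$. On rings whose length $L$ is a multiple of $2P$, the magnetization of the conduction spins in a staggered field $h$ remains at least $\mu$ when $L\to\infty$ and then $h\to0^+$.*

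For an example, write $i+a=2^j(2r+1)$, with $a$ a uniformly random 2-adic integer. Put $k(i)=2^j-1+(r\bmod2^j)$ and $\xi_i=e^{-k(i)}$. Shell $k$ is then an arithmetic progression with difference at most $2(k+1)^2$. The couplings with $k(i)>\Lambda^q$ may be multiplied by independent random factors in $(1/e,1]$. This gives a stationary random necklace that obeys (I) and (II) with $b=3$. Placing the pattern on every $n$th site, with $\xi_i=1$ elsewhere, only changes $b$. The disorder may thus be as dilute as we wish.

Physically, each weak moment contributes about $1/J_i$ to the susceptibility along $z$, and these contributions diverge. Infinite compressibility is known to suppress phase fluctuations in transverse quantum fluids [8], and a bosonic bath has a similar effect on spin chains [9]. Other known routes to continuous symmetry breaking in short-range chains use frustration-free models [10] or special critical points [11], and order has been argued for with random-sign exchange [11]. Without translation invariance, order was recently proved for nearly uniform Hubbard and Heisenberg models in three dimensions [12]. As in that work, we use reflection positivity only for the first scales. We know of no earlier proof that inhomogeneous couplings break a continuous symmetry in a nearest-neighbour chain.

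We now set up the iteration. Rotate alternate spins by $\pi$ about $z$ and call the rotated Pauli matrices $X,Y,Z$. The conduction spin at site $i$ is the vertex $i$, and its moment is the vertex $i'$. The letters $u,v$ denote vertices of either kind. On a ring of length $L$, a multiple of $2P$, define

$$\begin{aligned}H_k(g)=&-\sum_i(X_iX_{i+1}+Y_iY_{i+1})-\sum_{\text{shells}\le k}J_i(X_iX_{i'}+Y_iY_{i'}-Z_iZ_{i'})\\&-g\sum_{\text{shell }k}X_{i'}-\sum_{\text{shells}>k}J_iX_i .\end{aligned}\tag{3}$$

The moments of shells beyond $k$ have been replaced by classical fields. As $g\to\infty$, the ground state tends to that of $H_{k-1}(0)$, with the moments of shell $k$ fully polarized. *Step $k$* lowers $g$ from $\infty$ to $0$, and during this step we call the sites of shell $k+1$ *sinks*.

Put $\epsilon_k=Je^{-k}$ and $d_k=2(k+2)^b$. The number $d_k$ bounds the spacing of shell $k$ on the ring. Constants $C,c$ depend only on $b$. We take $J$ small, and $L$ large compared with all lengths in the steps considered.

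Two bases will be used. In the $Z$ basis, with configurations $\eta_u\in\{0,1\}$, the Hamiltonian is irreducible and has non-positive off-diagonal elements. Its ground state $\psi$ is unique, positive and invariant under $\prod_uX_u$. In the $X$ basis we write $X=1-2a^\dagger a$ and $Y=a+a^\dagger$, so that

$$Y_iY_{i'}-Z_iZ_{i'}=2(a_i^\dagger a_{i'}^\dagger+a_ia_{i'}).$$

The off-diagonal elements are again non-positive. Hence $\psi$ and $e^{-tK}$, where $K=H_k(g)-E$ and $E$ is the ground energy, have non-negative entries in both bases.

Let $m_u=\langle X_u\rangle>0$ and $s_u=(1-m_u^2)^{1/2}$. Define

$$G^X_{uv}(t)=\langle X_u\psi,e^{-tK}X_v\psi\rangle-m_um_v,\qquad G^Y_{uv}(t)=\langle Y_u\psi,e^{-tK}Y_v\psi\rangle\ge0,$$

and $\chi_{uv}=2\int_0^\infty G^Y_{uv}\,dt$. Let $h_v$ be the field on vertex $v$. First-order perturbation theory and a rotation of all the fields give

$$\frac{\partial m_u}{\partial h_v}=2\int_0^\infty G^X_{uv}\,dt,\qquad\sum_vh_v\chi_{uv}=m_u.\tag{4}$$

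Our correlation inequalities come from the Lee–Yang property [13]. A polynomial is *stable* if it vanishes identically or has no zero with all its variables in the upper half-plane. Stability is preserved by products, limits, derivatives, identification of variables, and setting variables to real values. We use the following theorem of Borcea and Brändén [14]: a linear map $T$ on multi-affine polynomials preserves stability if its symbol $T[\prod_u(z_u+w_u)]$ is stable. We also use two standard criteria. A real polynomial $A+Bz+Cw+Dzw$ is stable exactly when $BC\ge AD$. A quadratic form with non-negative coefficients is stable if it has only one positive eigenvalue.

Identify a vector $\varphi$ with the polynomial $\sum_\eta\varphi(\eta)z^\eta$. Four operators have stable symbols.

- The bond operator $e^{t(XX+YY-\Delta ZZ)}$, for $\Delta=0,1$. Its symbol is a quadratic form with weights $e^{-\Delta t}$, $e^{\Delta t}\cosh2t$ and $e^{\Delta t}\sinh2t$. These obey the triangle inequalities, so only one eigenvalue is positive.
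- The operator $e^{tX}$, with symbol $(z+w)\cosh t+(1+zw)\sinh t$.
- The operator $1+y\sigma^+$ for real $y$, with symbol $z+w+yzw$.
- The operator $1+y(\sigma^--\sigma^+)$, with $y$ a new variable. Its symbol $z+w+y(1-zw)$ is stable because $(z+w)/(1-zw)$ lies in the upper half-plane.

By Trotter's formula $e^{-tK}$ preserves stability. Applying it to $\prod_u(1+z_u)$ and letting $t\to\infty$ shows that $\psi$ is stable.

For a stable $\varphi$ and a vertex set $A$, put $\rho(\alpha,\beta)=\sum_\eta\varphi(\alpha,\eta)\psi(\beta,\eta)$, with $\alpha,\beta\subset A$ and $\eta$ running over the configurations outside $A$. Then

$$\sum_{\alpha,\beta}\rho(\alpha,\beta)\,z^\alpha w^{A\setminus\beta}\quad\text{is stable.}\tag{5}$$

To see this, multiply $\varphi(z)$ by the stable polynomial $\psi(1/w)\prod_uw_u$. Then apply $(\partial_{z_u}+\partial_{w_u})|_0$ at each $u\notin A$.

We draw three consequences. The first is

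$$|G^X_{uv}(t)|\le s_v\,G^Y_{uv}(t).\tag{6}$$

This adds the factor $s_v$ to an inequality obtained for the Hubbard model in Ref. [12], and that factor is essential below. Take $A=\{v\}$ and $\varphi=e^{-tK}(1+y\sigma^+_u)\psi$. Statement (5) says that $\det\rho\ge0$. Expand $\rho$ in Pauli matrices and discard its $Z$ component, which is real. With $\lambda=y/(2+ym_u)$ we obtain

$$1-(m_v+\lambda G^X_{uv})^2+\lambda^2(G^Y_{uv})^2\ge0 .$$

By continuity this holds for every real $\lambda$, and the discriminant condition is Eq. (6).

The second is a four-point bound of Newman's type [15]. Let $G_{1234}$ be the ground-state expectation of four $Y$ operators at ordered imaginary times, and let $G_{ij}$ be the corresponding two-point functions. Then

$$G_{1234}\le3(G_{12}+G_{13}+G_{14}),\tag{7}$$

where the label 1 may be given to any of the four. Indeed, inserting four factors $1+y_j(\sigma^--\sigma^+)$ gives the stable polynomial

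$$1-\sum_{i<j}y_iy_jG_{ij}+y_1y_2y_3y_4G_{1234}.$$

Its zeros on the line $(\lambda y,y,y,y)$, $\lambda>0$, are real. Hence $4\lambda G_{1234}\le(\lambda\Sigma+3)^2$, with $\Sigma=G_{12}+G_{13}+G_{14}$. Choosing $\lambda=3/\Sigma$ gives Eq. (7).

The third says that nearly polarized spins rarely flip together. Suppose that $s_u\le s$ on a set $A$ of $n$ vertices, with $ns\le1$. Then

$$\mathrm{Prob}(X_u=-1\text{ for all }u\in A)\le(4ns)^n.\tag{8}$$

Let $\tilde\rho$ be the reduced density matrix on $A$ in the real eigenbasis of $X$, indexed by the sets of flipped spins. In (5) take $\varphi=\psi$ and set every variable equal to $(1+y)/(1-y)$. It follows that

$$F(y)=\sum_{\alpha,\beta}\tilde\rho(\alpha,\beta)(-y)^{|\alpha|}y^{|\beta|}$$

has only real zeros. It is even, so $F(y)=\tilde\rho(\emptyset,\emptyset)\prod_{j=1}^n(1-c_jy^2)$ with $c_j\ge0$.

Each spin is flipped with probability at most $s^2/2$. Thus $\tilde\rho(\emptyset,\emptyset)\ge1/2$, and by the Schwarz inequality the coefficient of $y^2$ has modulus at most $2n^2s$. Therefore $\sum_jc_j\le4n^2s$. The top coefficient is $\pm\tilde\rho(A,A)$, and the inequality of arithmetic and geometric means gives Eq. (8).

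We also need a crude bound on the total susceptibility. Assign the weights $\omega_i=1$ and $\omega_{i'}=J_i$. For $g\le1$ and $d=d_{k+1}$,

$$\sum_v\omega_v\chi_{uv}\le(Cd)^{2d+4}\,m_u/\epsilon_{k+2}.\tag{9}$$

The proof uses entrywise inequalities in the $X$ basis. Let $A$ be a shortest path from $v$ to a sink $w$; it has $n\le d+1$ edges. Let $-T$ be the off-diagonal part of $K$ on the edges of $A$, and $-V$ that on all edges touching $A$. Let $K_0$ be $K$ with every term touching $A$ removed. For $\tau\le1/d$, the Trotter and Duhamel formulas give

$$e^{-\tau K}\ge c\,e^{\tau T}e^{-\tau K_0},\qquad\psi\le Ce^{-2\tau K_0}\psi+\int_0^{2\tau}e^{-t'K}V\psi\,dt' .$$

The terms $Y_iY_{i+1}$ carry $Y_w$ along the chain. The anticommutator of $Y_i$ with the off-diagonal rung term is $2J_iY_{i'}$. Hence $e^{\tau T}Y_we^{\tau T}\ge\omega_v\tau^nY_v/n!$. Put $\varphi=e^{-tK}Y_u\psi$. Since $K_0$ commutes with the operators on $A$,

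$$G^Y_{uw}(t+\tau)=\langle\psi,e^{-\tau K}Y_we^{-\tau K}\varphi\rangle\ge c\,\omega_v\frac{\tau^n}{n!}\langle e^{-2\tau K_0}\psi,Y_v\varphi\rangle .$$

Now insert the upper bound on $\psi$ into $G^Y_{uv}(t)=\langle\psi,Y_v\varphi\rangle$. An edge $v_1v_2$ contributes at most $2\min(\omega_{v_1},\omega_{v_2})Y_{v_1}Y_{v_2}$ to $V$, so Eq. (7) applies. Integration over $t$ gives

$$\omega_v\chi_{uv}\le C\,n!\,\tau^{-n}\chi_{uw}+C\tau\,\omega_v\!\!\sum_{v_1v_2\text{ touching }A}\!\!\min(\omega_{v_1},\omega_{v_2})(\chi_{uv}+\chi_{uv_1}+\chi_{uv_2}).$$

Summed over $v$, the last term is at most $C\tau d\sum_v\omega_v\chi_{uv}$. We absorb it on the left by taking $\tau=1/(2Cd)$. Each sink serves at most $Cd$ vertices, and Eq. (4) bounds the sum of $\chi_{uw}$ over sinks by $m_u/\epsilon_{k+2}$. This proves Eq. (9).

Next we relate the polarization of a moment in shell $k$ to the transverse fluctuations of its conduction spin. Put $f=a_{i'}\psi$ and

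$$\nu=\|f\|^2=\tfrac12(1-m_{i'}),\qquad D=\langle f,Kf\rangle,\qquad Q=\langle f,Y_i\psi\rangle=\tfrac12\langle Y_iY_{i'}\rangle .$$

A direct computation gives

$$D=\langle a^\dagger_{i'}[K,a_{i'}]\rangle=-2g\nu-2J_i\langle X_ia^\dagger_{i'}a_{i'}\rangle+2J_i\langle a_i^\dagger a_{i'}^\dagger\rangle .$$

Positivity in the $X$ basis gives $\langle a_i^\dagger a_{i'}^\dagger\rangle\le Q$. Equation (6) at $t=0$ gives $\langle X_ia^\dagger_{i'}a_{i'}\rangle\ge m_i\nu-Q$. Hence

$$D+2g\nu+2J_im_i\nu\le4J_iQ.\tag{10}$$

Since $Q\le\sqrt\nu$ and $s_{i'}^2\le4\nu$, we always have $s_{i'}\le4\epsilon_k/g$. Completing squares in Eq. (10) also shows that

$$Q\le\sqrt{RD}+\sqrt{p\nu}+r\quad\Longrightarrow\quad\nu\le\frac{4(J_iR+r)}{m_i}+\frac{4p}{m_i^2}.\tag{11}$$

These estimates control one step. By Eqs. (4) and (6),

$$\Big|\frac{d\ln m_u}{dg}\Big|\le\Big(\max_{i\in\text{shell }k}s_{i'}\Big)\sum_{i\in\text{shell }k}\frac{\chi_{ui'}}{m_u}.$$

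The last sum is at most $1/g$ by Eq. (4). For $g\le1$ it is also at most $B_k$ by Eq. (9), where $\ln B_k=C(k+3)^{b+1}+2\Lambda$.

Suppose that $s_{i'}\le s_*$ on shell $k$, with $s_*\ge4\epsilon_k$. Split the integral over $g$ at $1/B_k$ and at $4\epsilon_k/s_*$. The total variation $\delta_k$ of any $\ln m_u$ during step $k$ then obeys

$$\delta_k\le s_*\,(2+\ln B_k).\tag{12}$$

This is the basic relation of the iteration: releasing nearly polarized moments costs almost no magnetization, at any vertex. It remains to show that $s_*$ decreases rapidly with $k$. Fix

$$\beta=2b+4,\qquad\kappa=\frac1{4\beta^2},\qquad k_0=\lceil\Lambda^{2/\kappa}\rceil,\qquad k_1=(k_0+3)^{b+2},$$

and choose $q$ so that $\Lambda^q>k_1+1$ for small $J$.

We first treat the periodic part. Delete the classical fields of all shells beyond $k_1$, so that $H_k(g)$ has period $P$ for $k\le k_0$. Let $H_{XY}$ be the first sum in Eq. (3), with ground energy $E_{XY}$. Gaussian domination [16] states that, on an even ring and for real $\phi_j$,

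$$H_{XY}-E_{XY}\ge\sum_j\phi_j(Y_j-Y_{j+1})-\tfrac12\sum_j\phi_j^2,\tag{13}$$

and the same holds with $X$ in place of $Y$. The $\phi_j$ may be commuting Hermitian operators on the moments, since these can be diagonalized first.

The trial state made of the ground state of $H_{XY}$ and polarized moments shows that $\langle H_{XY}\rangle-E_{XY}\le3JL$ for every $g$. For $i<j\le i+n$, take $\phi$ equal to $\lambda Y_{i'}$ on the bonds from $i$ to $j$, summed over all translates by $P$. Then $|\phi|\le2n|\lambda|$. Optimizing over $\lambda$, and repeating the argument for $X$, gives

$$|\langle Y_{i'}(Y_i-Y_j)\rangle|\le5Pn\sqrt J,\qquad|m_i-m_j|\le5Pn\sqrt J.\tag{14}$$

Before step 0 all moments are classical, and we need a lower bound on $m_i$ in this state. In the infinite XY chain, $\langle X_0X_j\rangle\ge c(1+|j|)^{-1/2}$ [17]. Let $\mathcal M$ be the sum of $X_i$ over the sites of shell 0 in an interval of $n$ sites. In the ground state $\psi_0$ of $H_{XY}$ we then have $\Gamma_0^2=\langle\mathcal M^2\rangle\ge cn^{3/2}$.

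The unit vector $(1+\mathcal M/\Gamma_0)\psi_0/\sqrt2$ has $\langle\mathcal M\rangle=\Gamma_0$ and $\langle X_j\rangle\ge0$ for all $j$. By the double-commutator formula its excess energy is at most $Cn/\Gamma_0^2\le C$. Its restriction to the interval therefore has XY energy within $C$ of $n$ times the bulk energy density. A product of such restrictions over consecutive intervals has energy at most

$$E_{XY}+(L/n)(C-cJn^{3/4})+O(n).$$

Taking $n$ to be a large constant times $J^{-4/3}$, the gain is $cJ^{4/3}L$. The true gain is at most $JL\max_im_i$, so $\max_im_i\ge cJ^{1/3}$. By Eq. (14), $m_i$ varies along the chain by at most $5P^2\sqrt J\ll J^{1/3}$. All initial $m_i$ thus lie within a factor 2 of each other and exceed $2\mu$, for a suitable $c_0$.

Consider step $k\le k_0$, for as long as every $m_i$ stays within a factor 2 of its initial value. For $i$ in shell $k$, let $\bar Y$ be the average of $Y_j$ over the next $M=\lceil J^{-1/13}\rceil$ sinks. Equation (4) gives

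$$\langle\bar Y\psi,K^{-1}\bar Y\psi\rangle\le R:=\frac{\max_jm_j}{2M\epsilon_{k+2}} .$$

The Schwarz inequality and Eq. (14) yield $Q\le\sqrt{RD}+5PMd_{k+1}\sqrt J$. By Eq. (11),

$$\nu\le C/M+CPMd_{k+1}J^{1/6}\le CJ^{1/13},$$

so we may take $s_*=J^{1/30}$. Since $k_0$ is a power of $\Lambda$, Eq. (12) bounds the total variation of each $\ln m_u$ in steps $0,\dots,k_0$ by $J^{1/35}$. By continuity, the assumption on $m_i$ never fails.

We now restore the deleted classical fields. By Eqs. (4), (6) and (9), this changes each $\ln m_u$ by at most $\epsilon_{k_1}B_{k_0}\le e^{-k_0}$. We have reached the ground state of $H_{k_0}(0)$ for the actual couplings.

We turn to the steps $k>k_0$, where no periodicity is available. The moments released earlier are still nearly polarized. We use them to show that a particle can be added anywhere along the chain, and then carry this particle to the sinks. We work in the $Z$ basis, with probability measure $\psi(\eta)^2$, and write $\eta+u$ for $\eta$ with the empty vertex $u$ filled.

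Fix an integer $t$ with $\Lambda\le t<k$, and suppose that

$$s_{i'}\le1/(1600\,t)\quad\text{on shell }t.\tag{15}$$

A *block* is an interval of $4td_t$ sites, so it contains a set $\mathcal S$ of $N=4t$ moments of shell $t$. We claim that

$$\mathrm{Prob}\Big(\sum_{u\in\mathcal S\text{ empty}}\frac{\psi(\eta+u)}{\psi(\eta)}<\frac12\Big)\le4\,(0.625)^{4t}.\tag{16}$$

Let $\eta$ belong to this event, and let $U$ be its set of empty vertices in $\mathcal S$. By stability and positivity,

$$\sum_{U'\subset U}\psi(\eta+U')\,y^{|U'|}=\psi(\eta)\prod_j(1+c_jy),\qquad c_j\ge0,\quad\sum_jc_j<\tfrac12 .$$

At $y=-1$ this is at least $\psi(\eta)/2$. Write $\langle-|$ for the state $X=-1$ and $\langle1|$ for the filled state. The probability of the event with a given $U$ is then at most

$$4\cdot2^{|U|}\,\big\|\langle-|_U\langle1|_{\mathcal S\setminus U}\,\psi\big\|^2 .$$

Expand each $\langle1|$ in the $X$ basis and use Eq. (8), with $4Ns\le10^{-2}$. The norm is at most $(0.1)^{|U|}(1.1/\sqrt2)^{N-|U|}$. Summing over $U$ gives $4(0.02+0.605)^N$, which is Eq. (16).

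A *window* consists of two adjacent blocks. Its vertex set $A$ contains their conduction spins and those of their moments that belong to shells $\le t$. Thus $A$ is connected, $|A|\le Ct^{b+1}$, and all its couplings exceed $e^{-2t-1}$.

Define $K_0$ as before, let $T$ now be the hopping operator inside $A$, and put $\tau=e^{-t}$ and $\varphi=e^{-\tau K_0}\psi$. Trotter's formula gives $\psi\ge\frac12e^{\tau T}\varphi$ entrywise, and Duhamel's formula gives $\|\varphi-\psi\|\le C\tau|A|$. Hence $\varphi\ge\psi/2$ outside a set $\mathcal N$ of probability at most $C\tau^2|A|^2$.

Two configurations that agree outside $A$ and have the same particle number are joined by at most $|A|^2$ hops within $A$. If the first is not in $\mathcal N$, the amplitude of the second is therefore at least $\exp(-Ct^{2b+3})$ times that of the first.

Outside the event (16), some empty $u\in\mathcal S$ has $\psi(\eta+u)\ge\psi(\eta)/(2N)$. The probability that $\eta+u\in\mathcal N$ for such a $u$ is at most $4N^3\,\mathrm{Prob}(\mathcal N)$. It follows that, with probability at least $1-e^{-t}$, the window is *good* for $\eta$ in the following sense:

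- each of its two blocks contains an empty vertex of $A$;
- $\psi(\zeta)\ge\exp(-Ct^{2b+3})\psi(\eta)$ whenever $\zeta$ agrees with $\eta$ outside $A$ and has either the same number of particles or one more.

We use good windows in a comparison of Dirichlet forms by paths, as in Ref. [18]. Put $\Phi=f/\psi$ and $\theta_u(\eta)=\Phi(\eta+u)-\Phi(\eta)$. The ground-state representation reads

$$D=\sum_{\{\zeta,\zeta'\}}|K_{\zeta\zeta'}|\,\psi(\zeta)\psi(\zeta')\,|\Phi(\zeta)-\Phi(\zeta')|^2 .$$

Let $D_A(\eta)$ be $2^{-|A|}$ times the part of this sum in which $\zeta$ and $\zeta'$ agree with $\eta$ outside $A$. Then $\sum_\eta D_A(\eta)$ is the contribution to $D$ of the terms of $K$ supported in $A$.

In a good window, and for empty $u,v\in A$, the Schwarz inequality along a path of hops gives

$$\psi(\eta)^2|\theta_u-\theta_v|^2\le e^{t^\beta}D_A(\eta).\tag{17}$$

If the window contains a sink, we may instead bring a particle to the sink, remove it with the classical field, and hop back to $\eta$. This gives

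$$\psi(\eta)^2|\theta_u|^2\le e^{t^\beta}D_A(\eta)/\epsilon_{k+2}.\tag{18}$$

Two window sizes are needed, with parameters

$$t_1=\lfloor k^{1/(2\beta)}\rfloor,\qquad t_2=\lceil k^\kappa\rceil\ge\Lambda^2 .$$

Starting at the site $i$ of shell $k$, cover an interval of length $\ell\simeq e^{t_1/2}$ by $t_1$-windows, with consecutive windows sharing a block. In this interval choose $M\ge\ell/k^{b+1}$ disjoint $t_2$-windows, each containing a sink. The vertex set of each small window lies in that of a large one.

Call $\eta$ *good* if all the large windows and at least half of the small ones are good for it. By the union bound and Markov's inequality, this fails with probability at most

$$p'=\ell e^{-t_1}+2e^{-t_2}\le3e^{-t_2}.$$

Let $\eta$ be good, with $\eta_i=0$. Chain Eq. (17) through empty vertices in the shared blocks. Then apply Eq. (18) in the good small window with the smallest $D_A(\eta)$. Each term of $K$ belongs to at most two large windows and one small window, so

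$$\sum_{\eta\text{ good},\ \eta_i=0}\psi(\eta)^2|\theta_i(\eta)|^2\le R'D,\qquad R'=4\ell\,e^{t_1^\beta}+\frac{4e^{t_2^\beta}}{M\epsilon_{k+2}} .$$

Because $t_1^\beta\le\sqrt k$ and $t_2^\beta\ll t_1$, we have $J_iR'\le e^{-t_2}$.

We can now bound $Q$, starting from

$$Q\le\sum_{\eta_i=0}\psi(\eta)\,\psi(\eta+i)\,|\theta_i(\eta)| .$$

The terms with $\eta$ good contribute at most $\sqrt{R'D}$. Since $\psi$ is invariant under flipping all spins, the same bound holds for the terms in which the flip of $\eta+i$ is good. In the remaining terms, both $\eta$ and $\eta+i$ lie in sets of probability at most $p'$. These terms are bounded by $\psi(\eta+i)|f(\eta)|+\psi(\eta)|f(\eta+i)|$, and their sum is at most $2\sqrt{p'\nu}$.

If $m_i\ge\mu$, Eq. (11) now gives $\nu\le Ce^{-t_2}/\mu^2\le e^{-k^\kappa/2}$. Equation (12) then gives

$$\delta_k\le e^{-k^\kappa/5}.\tag{19}$$

It remains to check that the assumptions $m_i\ge\mu$ and (15) persist. Suppose that Eq. (19) holds for the earlier steps beyond $k_0$, and that the variation so far in the current step is at most twice its right side.

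A moment $u$ of shell $t$ starts from $m_u=1$ at the beginning of step $t$. Therefore

$$\tfrac12s_u^2\le-\ln m_u\le\mathbf 1_{t\le k_0}\big(J^{1/35}+e^{-k_0}\big)+2\!\!\sum_{j\ge\max(t,k_0+1)}\!\!e^{-j^\kappa/5}.\tag{20}$$

For small $J$ this implies (15) for every $t$, because $k_0$ is only a power of $\Lambda$. The same bound, with $t=0$, controls the variation of $\ln m_i$ and keeps $m_i\ge\mu$. Equation (19) thus holds in the current step as well. Continuity in $g$ and induction on $k$ establish it for all $k>k_0$.

We have shown that the ground state of $H_k(0)$ has $m_i\ge\mu$ and $m_{i'}\ge1-J^{1/40}$, for every $k\ge k_0$ and all large $L$. Equation (6) at $t=0$ also gives $\langle X_iX_j+Y_iY_j\rangle\ge m_im_j$.

Take a limit point as $L\to\infty$ and then $k\to\infty$. Near any fixed finite set of sites, $H_k(0)$ eventually coincides with the rotated Hamiltonian (1). The limit therefore satisfies the ground-state condition $\langle O^\dagger[H,O]\rangle\ge0$ for every local $O$. Undoing the rotation gives Eq. (2).

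Finally, complete the ground state of $H_k(0)$ with polarized moments in the remaining shells. Its energy under (1) exceeds the ground energy by at most $4\epsilon_{k+1}L$. By the variational principle, the magnetization in a staggered field $h$ is at least $\mu-4\epsilon_{k+1}/h$ for large $L$. Since $k$ is arbitrary, the theorem follows.

In summary, the XY Kondo necklace has an antiferromagnetically ordered ground state when its couplings are small and every lower energy scale is represented densely enough. The order is truly long ranged, and it survives arbitrary changes of the weak couplings that respect condition (I). Inhomogeneity can therefore create a magnetic phase in a model for which only non-magnetic phases had been found [5,6].

The theorem has definite limits. Conditions (I) and (II) exclude independent, identically distributed couplings, for which rare intervals lack entire shells. Condition (I) also requires more weight at small couplings than the Gamma distributions of Ref. [5] provide. We thus do not decide the phase diagram for those distributions, nor whether the uniform chain has $J_c=0$. A Gaussian estimate of the phase fluctuations suggests order for $P(J)\sim J^{\alpha-1}$ with $\alpha<1$ at weak coupling. Proving this would require control of the rare intervals.

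---

[1] V. Dobrosavljević, T. R. Kirkpatrick and G. Kotliar, Phys. Rev. Lett. **69**, 1113 (1992).

[2] S. Doniach, Physica B **91**, 231 (1977).

[3] R. T. Scalettar, D. J. Scalapino and R. L. Sugar, Phys. Rev. B **31**, 7316 (1985); S. Moukouri, L. G. Caron, C. Bourbonnais and L. Hubert, Phys. Rev. B **51**, 15920 (1995).

[4] F. H. L. Essler, T. Kuzmenko and I. A. Zaliznyak, arXiv:0704.2343, and references therein.

[5] T. G. Rappoport, A. Saguia, B. Boechat and M. A. Continentino, *Role of Disorder on the Quantum Critical Point of a Model for Heavy Fermions* (2001).

[6] T. G. Rappoport *et al.*, *Griffiths phases in the strongly disordered Kondo necklace model*, cond-mat/0111123.

[7] P. Pfeuty, Phys. Lett. A **72**, 245 (1979); D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[8] A. Kuklov, N. Prokof'ev, L. Radzihovsky and B. Svistunov, arXiv:2309.02501.

[9] M. Weber, D. J. Luitz and F. Parisen Toldin, Phys. Rev. Lett. **129**, 056402 (2022).

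[10] H. Watanabe, H. Katsura and J. Y. Lee, arXiv:2310.16881.

[11] A. Nahum, arXiv:2506.21540; *Heisenberg spin chain with random-sign couplings*, arXiv:2312.13452.

[12] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[13] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[14] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[15] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[16] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[17] B. M. McCoy, Phys. Rev. **173**, 531 (1968).

[18] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).
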